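\documentclass[12pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{typearea}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\mO}{\textup{\texttt{(O)}}}
\newcommand{\mIm}{\textup{\texttt{(I-)}}}
\newcommand{\mIp}{\textup{\texttt{(I+)}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\El}{El}
\DeclareMathOperator{\tor}{tor}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
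\numberwithin{equation}{section}

\title[Eventual conjugacy and infinite emitters]{Eventual conjugacy, balanced in-splits, and infinite emitters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brix proved that out-splits and balanced in-splits generate eventual conjugacy of finite graphs with no sinks, and Eilers and Ruiz conjectured that they do so for all graphs with finitely many vertices. We prove the conjecture for graphs whose strongly connected components have finitely many edges, in particular for all finite graphs, and we disprove it in general. For every $k\geq 2$ we construct $k!$ eventually conjugate strongly connected graphs, each with one infinite emitter, no two of which are related by out-splits and in-splits. They are separated by a torsion invariant in $K_1(\Z[t],(t^k))$. We also determine the relation which the two moves generate.
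\end{abstract}
\maketitle

\section{Introduction}

Williams~\cite{Williams} reduced conjugacy of shifts of finite type to two operations on graphs, the out-split and the in-split. For one-sided shifts there is a second natural relation, Matsumoto's \emph{eventual conjugacy}~\cite{Matsumoto}. It makes sense for arbitrary graphs, and Carlsen and Rout~\cite{CR} identified it with isomorphism of graph $\mathrm{C}^*$-algebras preserving both the diagonal and the gauge action. Brix~\cite[Theorem 4.12]{Brix} found the analog of Williams' theorem: for finite graphs with no sinks, eventual conjugacy is generated by the out-split \mO{} and the balanced in-split \mIp{}.

Eilers and Ruiz~\cite{ER}, who introduced the latter move, conjecture that this holds for every graph with finitely many vertices, that is, for every unital graph $\mathrm{C}^*$-algebra. This is the \texttt{111} case of their program. In the \texttt{011} case the algebras are stabilized and the unbalanced in-split \mIm{} is allowed. They confirm their conjectures for acyclic graphs, amplified graphs, certain graphs with one cycle, and finite graphs with gauge simple $\mathrm{C}^*$-algebra. The corresponding statement for plain isomorphism is a theorem of Arklint, Eilers and Ruiz~\cite{AER}. More recently, Bilich and Dor-On~\cite{BD} showed that for finite graphs with no sinks or sources, even graded Morita equivalence of the Leavitt path algebras implies strong shift equivalence. To our knowledge, the \texttt{111} conjecture has remained open both for finite graphs with sinks and for graphs with infinite emitters.

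This paper settles the conjecture. We first find the relation which the moves generate. An eventual conjugacy $h$ intertwines the shifts up to a correction of finitely many initial edges. We call $h$ \emph{tame} if these corrections have bounded length and involve only finitely many different edges.

\begin{theorem*}[Theorem~\ref{thm:tame}]
Two graphs with finitely many vertices are related by \mO{} and \mIp{} if and only if there is a tame eventual conjugacy between them.
\end{theorem*}

Tameness is automatic for finite graphs, and it can be arranged much more generally. This extends Brix's theorem to graphs with sinks and to many graphs with infinite emitters.

\begin{theorem*}[Theorem~\ref{thm:components}]
Let $E$ and $F$ be graphs with finitely many vertices, and suppose that each strongly connected component of $F$ has finitely many edges. Then $E$ and $F$ are eventually conjugate if and only if they are related by \mO{} and \mIp{}.
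\end{theorem*}

Our main result is that the hypothesis on the components cannot be dropped.

\begin{theorem*}[Theorem~\ref{thm:counter}]
For every $k\geq2$ there are $k!$ strongly connected graphs, each with finitely many vertices and exactly one infinite emitter, which are pairwise eventually conjugate but of which no two are related by \mO{}, \mIp{} and \mIm{}.
\end{theorem*}

Thus the \texttt{111} and \texttt{011} conjectures both fail, already for simple $\mathrm{C}^*$-algebras. We do not propose an enlarged list of moves. Along the way we answer the question in~\cite[Remark 4.14]{Brix}: graphs with sources cannot be avoided in Brix's theorem (Example~\ref{ex:sources}).

The counterexample follows the pattern of Milnor's counterexample to the Hauptvermutung~\cite{Milnor}, with the infinite emitter as the cone point. Finite sequences of moves preserve a torsion invariant, while an Eilenberg swindle along the infinitely many edges changes it at will. The invariant is modeled on the obstructions to strong shift equivalence of Kim, Roush and Wagoner~\cite{KRW,KR,Wagoner}, which also exploit the absence of short cycles. The realization of row operations on polynomial matrices by isomorphisms comes from positive $K$-theory~\cite{BW}. In Section~\ref{sec:moves}, Lemma~\ref{lem:conj} adapts Williams' amalgamation argument (see also~\cite{BFK}), and the filtration in Proposition~\ref{prop:selector} is akin to those in~\cite{Brix,BD}.

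\section{Preliminaries}

We write $\N=\{0,1,2,\dots\}$. Throughout, a \emph{graph} $E=(E^0,E^1,r,s)$ has finitely many vertices and countably many edges, and isomorphic graphs are identified. A vertex is \emph{singular} if it is a sink or an infinite emitter, and \emph{regular} otherwise. The adjacency matrix $A_E$ has entries in $\N\cup\{\infty\}$. A \emph{cycle} is any closed path of positive length.

The \emph{boundary path space} $\partial E$ consists of the infinite paths and the finite paths ending at singular vertices. Let $Z(\mu)$ be the set of boundary paths beginning with $\mu$. For a finite set of edges $S$, let $Z(\mu\setminus S)$ consist of those in which $\mu$ is not followed by an edge of $S$. These sets form a basis of clopen sets for a compact topology. The shift $\sigma_E$ deletes the first edge. It is a local homeomorphism defined off the singular vertices. Sinks are isolated points of $\partial E$, and infinite emitters are not.

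A \emph{conjugacy} is a homeomorphism which matches the domains of two partially defined maps and intertwines them. A system $(X,\sigma)$ is \emph{presented by $E$} if it is conjugate to $(\partial E,\sigma_E)$.

\begin{definition}[\cite{ER}, {\cite[Section 2]{AER}}]
Let $v$ be a vertex.
\begin{itemize}
\item[\mO] Suppose $v$ is not a sink. Partition $s^{-1}(v)$ into finitely many nonempty sets, at most one of them infinite. Replace $v$ by one copy for each set, emitting that set, and duplicate every edge into $v$ for each copy.
\item[\mIm] Suppose $v$ is regular. Partition $r^{-1}(v)$ into $m\geq1$ possibly empty sets. Replace $v$ by one copy for each set, receiving that set, and duplicate every edge out of $v$ for each copy.
\item[\mIp] Pass between two graphs obtained by \mIm{} from the same graph, at the same vertex, with the same $m$.
\end{itemize}
Graphs are \emph{related} by given moves if a finite sequence of these moves and their inverses connects them. We write $E\approx F$ if $E$ and $F$ are related by \mO{} and \mIp{}.
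\end{definition}

The \emph{tail relation} $\R_E$ consists of the pairs $(\mu z,\nu z)$ of boundary paths with $|\mu|=|\nu|$. A basis for its topology is obtained by fixing $\mu,\nu$ and letting $z$ range over a clopen set. The two projections to $\partial E$ are local homeomorphisms, the diagonal $\Delta$ is clopen, and a singular vertex is equivalent only to itself. For $\ell\in\N$ and a finite set $S\subseteq E^1$, put
\[
R_{\ell,S}=\{(\mu z,\nu z) : |\mu|=|\nu|\leq \ell,\ \text{all edges of $\mu$ and $\nu$ lie in $S$}\}.
\]
These are compact open equivalence relations which form a directed family with union $\R_E$. Hence every compact subset of $\R_E$ lies in one of them.

An \emph{eventual conjugacy} is a homeomorphism $h\colon\partial E\to\partial F$ such that
\[
\sigma_F^{m(x)}(h(\sigma_E x))=\sigma_F^{m(x)+1}(h(x))
\]
for a continuous $\N$-valued function $m$ on the domain of $\sigma_E$, and such that $h^{-1}$ satisfies the analogous condition. We use the following result, in which $\D(E)$ denotes the diagonal subalgebra of $\mathrm{C}^*(E)$.

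\begin{theorem}[{\cite[Theorem 4.1]{CR} and its proof}]\label{thm:CR}
The graphs $E$ and $F$ are eventually conjugate if and only if there is a gauge-equivariant $^*$-isomorphism $\mathrm{C}^*(E)\to\mathrm{C}^*(F)$ mapping $\D(E)$ onto $\D(F)$. Eventual conjugacies are the maps on unit spaces of degree-preserving isomorphisms of the graph groupoids. In particular, they are closed under composition and induce homeomorphisms $\R_E\to\R_F$.
\end{theorem}

\section{Tame eventual conjugacy and moves on graphs}\label{sec:moves}

\begin{definition}
An eventual conjugacy $h\colon\partial E\to\partial F$ is \emph{tame} if the continuous map $x\mapsto(h(\sigma_Ex),\sigma_F(hx))$ takes its values in a compact subset of $\R_F$.
\end{definition}

Inverses and products of compact subsets of $\R_F$ are compact. By Theorem~\ref{thm:CR}, inverses and compositions of tame eventual conjugacies are therefore tame.

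\subsection{Out-splits and balanced in-splits}

Let $S\subseteq E^1$ be a finite set containing all edges emitted by regular vertices. Put $\cP_{0,S}=\{Z(v):v\in E^0\}$. For $n\geq1$, let $\cP_{n,S}$ consist of the sets $Z(w\setminus S)$ with $w$ singular and the sets $eQ$ with $e\in S$, $Q\in\cP_{n-1,S}$ and $Q\subseteq Z(r(e))$. These are finite clopen partitions of $\partial E$, and they refine any given one when $n$ and $S$ are large.

The \emph{higher block graph} $E_{n,S}$ has vertex set $\cP_{n,S}$. For $e\in E^1$ and each cell $Q\subseteq Z(r(e))$, it has an edge $(e,Q)$ from the cell containing $eQ$ to $Q$. Recording the successive edges and cells of a path gives a conjugacy $\partial E\to\partial E_{n,S}$.

\begin{lemma}\label{lem:conj}
Two graphs are conjugate if and only if they are related by \mO{}.
\end{lemma}

\begin{proof}
Out-splits induce conjugacies~\cite[Section 6]{BCW}. For the converse, call a finite clopen partition $\cQ$ of $\partial E$ \emph{Markov} if it refines $\cP_{0,S}$ and, for all $P,Q\in\cQ$, the number $|P\cap\sigma_E^{-1}(y)|$ is the same for all $y\in Q$. Let $E_\cQ$ be the graph on $\cQ$ with this many edges from $P$ to $Q$. Its singular vertices are the cells containing singular vertices of $E$. We claim that $E_\cQ$ is related to $E$ by \mO{}.

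Define a partition $\cQ'$ by putting $y$ and $y'$ in the same cell if $s(y)=s(y')$ and $|P\cap\sigma_E^{-1}(y)|=|P\cap\sigma_E^{-1}(y')|$ for all $P\in\cQ$. It is coarser than $\cQ$, and hence Markov. The vertices of $E_\cQ$ inside one cell of $\cQ'$ have identical columns in the adjacency matrix. At most one of them is an infinite emitter, and if there are several, none is a sink. Merging these groups one at a time shows that $E_\cQ$ is an iterated out-split of $E_{\cQ'}$.

For $P\in\cP_{n,S}$ with $n\geq1$, the number $|P\cap\sigma_E^{-1}(y)|$ depends only on the cell of $y$ in $\cP_{n-1,S}$. So if $\cQ$ is coarser than $\cP_{n,S}$, then $\cQ'$ is coarser than $\cP_{n-1,S}$. After finitely many steps we reach $\cP_{0,S}$, whose graph is $E$. This proves the claim.

Now identify $\partial E$ and $\partial F$ by a conjugacy. A sufficiently fine higher block partition $\cQ$ for $F$ is Markov for both graphs, and $E_\cQ=F_\cQ$.
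\end{proof}

Next we describe balanced in-splits. Let $H$ be a graph and choose integers $m(v)\geq1$ for $v\in H^0$, with $m(v)=1$ when $v$ is singular. Given integers $1\leq f(e)\leq m(r(e))$ for $e\in H^1$, let $H_f$ be the graph with vertices $(v,i)$, $1\leq i\leq m(v)$, and an edge $(e,i)$ from $(s(e),i)$ to $(r(e),f(e))$ for each $1\leq i\leq m(s(e))$. A boundary path of $H_f$ is determined by its image $y=y_0y_1\cdots$ in $\partial H$ and its first index. Thus
\begin{equation}\label{eq:cover}
\partial H_f=\{(y,i):y\in\partial H,\ 1\leq i\leq m(s(y))\},\qquad \sigma_{H_f}(y,i)=(\sigma_Hy,f(y_0)),
\end{equation}
and the space does not depend on $f$. If $f$ and $f'$ differ only on $r^{-1}(v)$, then $H_f$ and $H_{f'}$ are both in-splits of the graph obtained by resetting $m(v)$ to $1$. Hence $H_f\approx H_{f'}$ for all $f,f'$. Conversely, every move \mIp{} is a passage from some $H_f$ to some $H_{f'}$.

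\begin{lemma}\label{lem:u}
Let $u\colon\partial E\to\partial E$ be continuous and equal to the identity near the singular vertices. Suppose that $u$ preserves the domain of $\sigma_E$ and that $\sigma_Eu=\sigma_E$. Then $(\partial E,u\sigma_E)$ is presented by a graph $E'\approx E$.
\end{lemma}

\begin{proof}
We have $u(ez)=e'z$, where the edge $e'$ is a locally constant function of $ez$ and equals $e$ outside a compact subset of the domain of $\sigma_E$. So for large $n$ and $S$, the map $u$ is the identity on each $Z(w\setminus S)$, and on each remaining cell $eQ$ of $\cP_{n,S}$ it has the form $ez\mapsto e'z$ with a fixed $e'\in S$.

In $E_{n,S}$, the vertex $eQ$ emits exactly one edge to each cell contained in $Q$. Merging, for each $Q$, all the vertices $eQ$ gives a graph $H$ with $E_{n,S}=H_f$, where the index of the vertex $eQ$ records $e$. In the coordinates~\eqref{eq:cover} we have $u(y,i)=(y,u_{s(y)}(i))$ for certain self-maps $u_v$ of $\{1,\dots,m(v)\}$. Therefore $u\sigma_E$ is the shift of $H_{f'}$, where $f'(e)=u_{r(e)}(f(e))$. Finally, $H_{f'}\approx H_f\approx E$ by Lemma~\ref{lem:conj}.
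\end{proof}

\subsection{The relation generated by the moves}

Let $R\subseteq\R_E$ be a compact open equivalence relation on $\partial E$. A \emph{selector} for $R$ is a local homeomorphism $\pi\colon\partial E\to\partial E$ which is constant on each class and maps each class into itself. Selectors exist. Indeed, $R\setminus\Delta$ is compact, so there is a clopen partition $P_1,\dots,P_m$ in which no cell contains two distinct related points. Let $\pi(x)$ be the point related to $x$ in the cell of least index. This is a local homeomorphism because the saturations of the cells are clopen. Compactness of $R\setminus\Delta$ also shows that every selector is the identity near the singular vertices.

We call $R$ \emph{$\sigma_E$-invariant} if $(\sigma_Ex,\sigma_Ey)\in R$ for all $(x,y)\in R\setminus\Delta$. Every $R_{\ell,S}$ has this property.

\begin{proposition}\label{prop:selector}
If $R$ is $\sigma_E$-invariant and $\pi$ is a selector for $R$, then $(\partial E,\pi\sigma_E)$ is presented by a graph $E'\approx E$.
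\end{proposition}

\begin{proof}
Write $\sigma=\sigma_E$. Put $R_0=\Delta$ and
\[
R_{j+1}=\{(x,y)\in R: x=y\text{ or }(\sigma x,\sigma y)\in R_j\}.
\]
These are increasing compact open equivalence relations with union $R$, so $R_m=R$ for some $m$. Choose selectors $\pi_j$ for $R_j$ with $\pi_m=\pi$, and put $\sigma_j=\pi_j\sigma$. Then $\sigma_0=\sigma$, and
\[
\sigma_j\pi_{j+1}=\sigma_j,\qquad \pi_{j+1}\sigma_j=\sigma_{j+1}.
\]
The first identity holds because $\sigma$ maps $R_{j+1}$-related points to $R_j$-related points, and the second because $R_j\subseteq R_{j+1}$. Now apply Lemma~\ref{lem:u} successively to $\sigma_j$ with $u=\pi_{j+1}$.
\end{proof}

\begin{theorem}\label{thm:tame}
We have $E\approx F$ if and only if there is a tame eventual conjugacy $\partial E\to\partial F$.
\end{theorem}

\begin{proof}
Conjugacies are tame. In~\eqref{eq:cover}, the shifts of $H_f$ and $H_{f'}$ send a point to two paths which are equal or differ only in a first edge emitted by a regular vertex. So the identity is a tame eventual conjugacy between these graphs. This proves necessity.

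Conversely, identify $\partial E$ and $\partial F$ with one space $X$ by a tame eventual conjugacy, and call the two shifts $\sigma$ and $\tau$. They have the same tail relation. Choose a relation $R=R_{\ell,S}$ for $E$ containing all pairs $(\sigma x,\tau x)$. Since $R$ is $\sigma$-invariant, it is also $\tau$-invariant, and $\pi\sigma=\pi\tau$ for a selector $\pi$. By Proposition~\ref{prop:selector}, the system $(X,\pi\sigma)$ is presented both by a graph $E'\approx E$ and by a graph $F'\approx F$. Lemma~\ref{lem:conj} gives $E'\approx F'$.
\end{proof}

\begin{theorem}\label{thm:components}
Suppose that each strongly connected component of $F$ has finitely many edges. Then $E$ and $F$ are eventually conjugate if and only if $E\approx F$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:tame}, it suffices to produce a tame eventual conjugacy from an arbitrary one. As before, we have shifts $\sigma$ and $\tau$ on one space $X$, presented by $E$ and $F$, with a common tail relation $\R$. Fix an infinite emitter $w\in X$. We will modify $\tau$ on an arbitrarily small neighborhood $N$ of $w$, obtaining a map $\rho$ such that
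\begin{enumerate}
\item[(a)] the pairs $(\sigma x,\rho x)$ with $x\in N\setminus\{w\}$ lie in a compact subset of $\R$;
\item[(b)] $(X,\rho)$ is presented by $F$;
\item[(c)] the identity is an eventual conjugacy between $(X,\tau)$ and $(X,\rho)$.
\end{enumerate}
Doing this for one infinite emitter after another, with disjoint neighborhoods, finishes the proof, since the rest of the domain of $\sigma$ is compact.

\emph{Step 1.} Take $N=Z_F(w\setminus S)$ so small that, in both graphs, the first edge of every $x\in N\setminus\{w\}$ has infinitely many parallel edges. Then $\sigma$ and $\tau$ map $N\setminus\{w\}$ onto clopen sets $A$ and $B$, with all fibers infinite. By the hypothesis on $F$, no $\tau$-orbit starting in $B$ meets $N$. Every point of $A$ is tail equivalent to a point of $B$, and conversely. By compactness, the same holds for some compact open subrelation $R\subseteq\R$. If $\pi$ is a selector for $R$, then $\pi\sigma$ and $\pi\tau$ are local homeomorphisms from $N\setminus\{w\}$ onto $C=\pi(A)=\pi(B)$ with infinite fibers.

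Any such map $p$ is isomorphic over $C$ to the projection $C\times\N\to C$. To see this, partition its domain into compact open sets $Z_1,Z_2,\dots$ on which $p$ is injective, and send $z\in Z_i$ to $(p(z),|\{j<i:p(z)\in p(Z_j)\}|)$. Hence there is a homeomorphism $\kappa$ of $N\setminus\{w\}$ with $\pi\sigma\kappa=\pi\tau$. It extends to the one-point compactification $N$ by $\kappa(w)=w$. Put $\rho=\tau\kappa^{-1}$ on $N\setminus\{w\}$ and $\rho=\tau$ elsewhere. Then $\pi\rho=\pi\sigma$ on $N\setminus\{w\}$, which gives (a).

\emph{Step 2.} A $\tau$-orbit visits $N$ at most once, so the sets $\mu N$, for paths $\mu$ in $F$ ending at $w$, are disjoint. Define $h(\mu y)=\mu\kappa(y)$ for $y\in N$, and let $h$ fix all other points. Then $h$ is a bijection with $\rho h=h\tau$, and it restricts to a homeomorphism of each clopen set $\mu N$. A point $x$ outside these sets has a neighborhood basis of cylinder sets for $F$, each of which contains every $\mu N$ that it meets. These neighborhoods are $h$-invariant, so $h$ and $h^{-1}$ are continuous at $x$. This gives (b).

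\emph{Step 3.} On $N\setminus\{w\}$, the maps $x\mapsto(\tau x,\sigma x)$ and $x\mapsto(\sigma x,\rho x)$ are continuous into $\R$, the latter because it takes values in the compact set $R$. So $\tau^{m(x)}(\rho x)=\tau^{m(x)}(\tau x)$ for a locally constant function $m$. Both $\rho x$ and $\tau x$ lie in $B$, and $\rho=\tau$ along their orbits. Hence also $\rho^{m(x)}(\rho x)=\rho^{m(x)}(\tau x)$. This gives (c).
\end{proof}

\begin{example}\label{ex:sources}
Let $G_{a,b}$ have vertices $u,v_1,v_2,w_1,w_2$, with $a$ edges $u\to v_1$, $b$ edges $u\to v_2$, and single edges $v_i\to w_i\to u$. The graphs $G_{2,2}$ and $G_{3,1}$ are eventually conjugate~\cite[Example 4.15]{Brix}. We show that every sequence of moves \mO{} and \mIp{} between them passes through a graph with a source.

Consider finite graphs without sinks or sources whose vertices are partitioned into sets $V_0,V_1,V_2$, such that edges go from $V_i$ to $V_{i+1}$ modulo $3$ and every vertex of $V_2$ has in-degree one. Let $D$ be the set of in-degrees occurring in $V_1$. Out-splits and their inverses preserve this structure and the set $D$, since the copies of a vertex have its in-degree.

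A move \mIp{} with at least two copies changes only the in-degrees of the copies, and it preserves their sum. The copies have a common successor, so they lie in one set $V_i$, and $i\neq1$. If $i=2$ and no source is created, then each copy again has in-degree one. So the structure and $D$ are preserved in all cases. But $D=\{2\}$ for $G_{2,2}$, while $D=\{1,3\}$ for $G_{3,1}$.
\end{example}

\section{The torsion of a graph}

From now on we fix $k\geq2$, and put $g=2k$ and $\fa=t^k\Z[t]$. Matrix units are denoted by $\mathbf e_{ij}$.

\subsection{Thin matrices}

Let $\GL(\fa)$ be the group of matrices in the stable group $\GL(\Z[t])$ which are congruent to $I$ modulo $\fa$. They all have determinant $1$. Let $\El(\fa)$ be the normal closure, in the stable elementary group, of the elementary matrices in $\GL(\fa)$. The quotient $\GL(\fa)/\El(\fa)$ is the abelian group $K_1(\Z[t],\fa)$, and conjugation by $\GL(\Z[t])$ acts trivially on it~\cite[Section III.2]{Weibel}.

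\begin{lemma}\label{lem:K1}
The group $K_1(\Z[t],\fa)$ has order $k!$. For any $m\geq k$, each of its classes contains a matrix congruent to $I$ modulo $t^m$.
\end{lemma}

\begin{proof}
There is an exact sequence~\cite[Theorem III.5.7.1]{Weibel}
\[
K_2(\Z[t])\to K_2(\Z[t]/\fa)\to K_1(\Z[t],\fa)\to K_1(\Z[t])\to K_1(\Z[t]/\fa),
\]
and $K_i(\Z[t])=K_i(\Z)$ by Quillen's theorem on regular rings~\cite[Section V.6]{Weibel}. Evaluation at $t=0$ shows that the first and last maps are split injective. Hence $K_1(\Z[t],\fa)\cong K_2(\Z[t]/\fa,(t))$. This group has order $k!$ by the theorem of~\cite{AGH} that $K_{2i}(\Z[t]/(t^k),(t))$ has order $(ki)!\,(i!)^{k-2}$.

If $U\in\GL(\fa)$ and $U\equiv I+t^jB$ modulo $t^{j+1}$, with $j\geq k$ and $B$ an integer matrix, then $B$ has trace zero. So $B$ is an integer combination of conjugates of off-diagonal matrix units by integer elementary matrices. Multiplying $U$ by the corresponding element of $\El(\fa)$ makes it congruent to $I$ modulo $t^{j+1}$. The second claim follows by induction.
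\end{proof}

\begin{example}
For $k=2$, the nontrivial class is that of
\[
\begin{pmatrix}1-t^3-t^4&t^2+t^4\\ t^4-2t^2&1+t^3-t^4\end{pmatrix}\in\SL_2(\Z[t]).
\]
The polynomial $1-t^3-t^4$ is borrowed from~\cite{KRW}. Nontriviality can be checked independently of Lemma~\ref{lem:K1}. Let $\theta$ be a primitive cube root of unity. By~\cite{BMS}, there is a homomorphism $SK_1(\Z[\theta],(4))\to\{\pm1\}$ sending a $2\times2$ matrix with first row $(a,b)$ to the quadratic residue symbol $(b/a)$. Substitute $t=2\theta$. Then $a=-7-16\theta$ has prime norm $193$. Modulo $a$ we have $t\equiv-25$ and $1+t^2\equiv47$, so the symbol is $(47/193)=-1$.
\end{example}

We need to assign classes to some matrices which are not congruent to $I$. A \emph{pattern} on a finite set $V$ is a function $\delta\colon V\times V\to\{0,\dots,g\}$ with $\delta(i,i)=g$ and $\delta(i,l)\leq\delta(i,j)+\delta(j,l)$. The matrices whose $(i,j)$-entry is divisible by $t^{\delta(i,j)}$ for all $i,j$ form a nonunital ring $\Lambda_\delta$. Let $\El_\delta$ be the group generated by the elementary matrices in $I+\Lambda_\delta$.

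A matrix is \emph{thin} if it lies in $I+\Lambda_\delta$ for some pattern $\delta$. The matrix $I-N$ is thin whenever all cyclic products $N_{i_0i_1}N_{i_1i_2}\cdots N_{i_mi_0}$, $m\geq0$, are divisible by $t^g$. Indeed, let $\delta(i,j)$ be the largest $a\leq g$ such that $t^a$ divides all products along sequences of positive length from $i$ to $j$.

\begin{lemma}\label{lem:thin}
Let $\delta$ be a pattern. For each $T\in I+\Lambda_\delta$ there is $P\in\El_\delta$ with $PT\equiv I$ modulo $\fa$. Moreover, $\El_\delta\cap\GL(\fa)\subseteq\El(\fa)$.
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda_\delta$. Let $\Lambda_m$ be the sum of $\Lambda^m$ and the finitely supported matrices with entries in $\fa$. It is spanned over $\Z$ by monomials $t^a\mathbf e_{ij}$. A nonzero product of $|V|$ monomials from $\Lambda$ repeats an index and is thus divisible by $t^g$. So all entries of $\Lambda_{|V|}$ lie in $\fa$. The group $\Lambda_m/\Lambda_{m+1}$ has as a basis the finite set $\mathcal M_m$ of monomials in $\Lambda^m\setminus\Lambda_{m+1}$, and these are off-diagonal.

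If $T\equiv I+\sum_{\mu\in\mathcal M_m}n_\mu\mu$ modulo $\Lambda_{m+1}$, then $\prod_\mu(I-n_\mu\mu)\,T\in I+\Lambda_{m+1}$. The first claim follows by induction.

Let $H_m\subseteq I+\Lambda_m$ be the group generated by $\El(\fa)$ and the matrices $I+\mu$ for off-diagonal monomials $\mu\in\Lambda^m$. Then $\El_\delta\subseteq H_1$ and $H_{|V|}=\El(\fa)$. Take off-diagonal monomials $\mu\in\Lambda$ and $\nu\in\Lambda^m$. Unless they sit in opposite positions $(i,j)$ and $(j,i)$, the commutator of $I\pm\mu$ and $I\pm\nu$ is $I$, $I\pm\mu\nu$ or $I\pm\nu\mu$, and it lies in $H_{m+1}$. If they do, then $\delta(i,j)+\delta(j,i)\geq2k$ shows that one of them has entries in $\fa$, so the commutator lies in $\El(\fa)$.

Thus $H_{m+1}$ is normal in $H_m$ with abelian quotient. Every element of $H_m$ therefore has the form $\prod_{\mu\in\mathcal M_m}(I+n_\mu\mu)\cdot h$ with $h\in H_{m+1}$. If this element is congruent to $I$ modulo $\fa$, then all $n_\mu$ vanish. So $H_m\cap\GL(\fa)\subseteq H_{m+1}$, and the second claim follows.
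\end{proof}

For a thin invertible matrix $T$, we define $[T]\in K_1(\Z[t],\fa)$ as the class of $PT$. By Lemma~\ref{lem:thin}, this does not depend on $P$. It does not depend on $\delta$ either, because the maximum of two patterns is a pattern. The class is unchanged by reindexing, by adding an identity block, and by left multiplication by $\El_\delta$. Since conjugation acts trivially, it is also unchanged by right multiplication by $\El_\delta$.

Consequently, if the block matrix below is thin and invertible and $T_{22}$ is unitriangular, then
\begin{equation}\label{eq:schur}
\left[\begin{pmatrix}T_{11}&T_{12}\\T_{21}&T_{22}\end{pmatrix}\right]=[T_{11}-T_{12}T_{22}^{-1}T_{21}].
\end{equation}
Indeed, the block matrix is obtained from $(T_{11}-T_{12}T_{22}^{-1}T_{21})\oplus I$ by multiplying on the left by $\left(\begin{smallmatrix}I&T_{12}T_{22}^{-1}\\0&I\end{smallmatrix}\right)$ and on the right by $\left(\begin{smallmatrix}I&0\\T_{21}&T_{22}\end{smallmatrix}\right)$. Both factors belong to $\El_\delta$.

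\subsection{Invariance under moves}

For a regular vertex $v$ of a graph $E$, consider the row vector
\[
\rho_v=v-t\sum_{s(e)=v}r(e)\in\Z[t]^{E^0},
\]
and let $M_E$ be the quotient of $\Z[t]^{E^0}$ by the submodule generated by these vectors.

\begin{definition}
A graph $E$ is \emph{admissible} if it has no sinks, exactly one infinite emitter $w$, no cycle of length less than $g$, and $M_E\cong\Z[t]$. In this case, let $\delta(u,v)$ be the minimum of $g$ and the lengths of all paths of positive length from $u$ to $v$. This is a pattern. A \emph{completion} of $E$ is an invertible matrix in $I+\Lambda_\delta$ whose row at each regular vertex $v$ is $\rho_v$.
\end{definition}

\begin{lemma}\label{lem:completion}
An admissible graph has a completion whose row at $w$ is congruent to $w$ modulo $t^g$. All its completions have the same class in $K_1(\Z[t],\fa)$.
\end{lemma}

\begin{proof}
The rows $\rho_v$ together with a vector $\eta$ form an invertible matrix exactly when $\eta$ generates $M_E$. Choose such an $\eta$ for which the determinant is $1$, and write $w=p\eta$ in $M_E$. By Cramer's rule, $p$ is the determinant of the restriction of $I-tA_E$ to the regular vertices. Since there are no short cycles, $p\equiv1$ modulo $t^g$. The vector $w+(1-p)\eta$ equals $\eta$ in $M_E$ and gives the required completion.

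Let $T$ and $T'$ be completions. We have $T^{-1}\in I+\Lambda_\delta$, because $T-I$ is nilpotent modulo $t^g$. So $T'T^{-1}$ lies in $I+\Lambda_\delta$ and differs from $I$ only in row $w$. Its $(w,w)$-entry is a unit congruent to $1$ modulo $t^g$, hence equal to $1$. Thus $T'T^{-1}\in\El_\delta$.
\end{proof}

We call this class the \emph{torsion} of $E$ and denote it by $\tor(E)$.

\begin{proposition}\label{prop:invariance}
If $E'$ is obtained from $E$ by \mO{} or \mIm{}, then $E$ is admissible if and only if $E'$ is. In that case $\tor(E)=\tor(E')$.
\end{proposition}

\begin{proof}
Let $D$ be the $\{0,1\}$-matrix recording which vertices of $E'$ are copies of which vertices of $E$. Let $C$ be the matrix counting the edges in the sets of the partition, with trivial partitions at the other vertices. For an out-split, $A_E=DC$ and $A_{E'}=CD$. For an in-split, $A_E=CD$ and $A_{E'}=DC$. So the graphs have the same cycle lengths. They also have the same numbers of sinks and of infinite emitters.

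Suppose that there is a single singular vertex, an infinite emitter, called $w$ in $E$ and $w'$ in $E'$. For an out-split, right multiplication by $D$ induces an isomorphism $M_E\to M_{E'}$. Its inverse sends a regular vertex $v'$ to the row of $tC$ at $v'$, and sends $w'$ to $w$ minus the images of the other copies of $w$. For an in-split, right multiplication by $D$ induces an isomorphism $M_{E'}\to M_E$, since the copies of a regular vertex are equal in $M_{E'}$. This proves the first claim.

Now let both graphs be admissible. Only one row of $C$ has infinite entries. For a vector $\nu$, let $Y$ be the matrix $tC$ with this row replaced by $t^g\nu$. Choose a completion of $E'$ whose row at $w'$ is $w'-t^g\nu'$.

For an in-split, take $\nu=\nu'$. Then this completion is $I-DY$, and $I-YD$ is a completion of $E$, since it has the same determinant.

For an out-split, we may change $\nu'$ by a combination of the rows $\rho_{v'}$ to arrange that $\nu'=\nu D$ for some $\nu$. Then the completion is $I-YD$. The matrix $I-DY$ is a completion of $E$, because its row at $w$ is $w-t^g\nu-t\sum r(e)$, with the sum over finitely many edges emitted by $w$.

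In both cases, consider the invertible matrix $\left(\begin{smallmatrix}I&-D\\-Y&I\end{smallmatrix}\right)$. A nonzero cyclic product of entries of $\left(\begin{smallmatrix}0&D\\Y&0\end{smallmatrix}\right)$ either involves the row $t^g\nu$, or is a multiple of $t^m$ where $m$ is the length of a cycle in $E$. So the matrix is thin. Applying~\eqref{eq:schur} to each diagonal block gives $[I-DY]=[I-YD]$.
\end{proof}

\section{Eventually conjugate graphs with different torsion}

Fix $U\in\SL_n(\Z[t])$ with $U\equiv I$ modulo $t^{4g}$. We will construct an admissible graph $F_U$ with torsion $[U]$ whose eventual conjugacy class does not depend on $U$. The construction uses a polynomial
\[
L=N(t^g+t^{g+1}+\dots+t^d),
\]
where the integers $N$ and $d$ only need to be large enough in terms of $U$.

\subsection{Changing generators in $\cO_\infty$}

Let $\cO_\infty$ be the graph algebra of one vertex with countably many loops, and let $\D$ be its diagonal. Name the generating isometries $a_1,\dots,a_r,s_1,s_2,\dots$, where $r=L(1)$. Define a circle action $\gamma$ by giving each $s_j$ degree $g$ and giving the $a_i$ degrees $\omega_i$ with $\sum_it^{\omega_i}=L$. Here $y$ has \emph{degree} $m$ if $\gamma_\zeta(y)=\zeta^my$ for all $\zeta$. A partial isometry $u$ is \emph{normalizing} if $u\D u^*$ and $u^*\D u$ are contained in $\D$. For finite sets $J$ of positive integers, put
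\[
b=\sum_ia_ia_i^*,\qquad c_j=s_js_j^*,\qquad z_J=1-b-\sum_{j\in J}c_j.
\]
We call $1$, $b$, the $c_j$ and the $z_J$ \emph{pieces}. Let $\fB$ be the unital $\mathrm{C}^*$-algebra generated by all the $a_i$ and $c_j$.

Let $\Phi$ be the free $\Z[t]$-module on the symbols $\langle1\rangle,\langle c_1\rangle,\langle c_2\rangle,\dots$, and put
\[
\langle b\rangle=L\langle1\rangle,\qquad \langle z_J\rangle=(1-L)\langle1\rangle-\sum_{j\in J}\langle c_j\rangle.
\]
An \emph{expansion} of $\xi\in\Phi$ is a finite list of pieces $p_\alpha$ and exponents $m_\alpha\in\N$ with $\xi=\sum_\alpha t^{m_\alpha}\langle p_\alpha\rangle$. A \emph{presentation of $c_i$} along this expansion is a family of normalizing partial isometries $u_\alpha$ of degrees $m_\alpha$ with
\[
u_\alpha^*u_\alpha=p_\alpha,\qquad \sum_\alpha u_\alpha u_\alpha^*=c_i.
\]
For example, $s_i$ is a presentation of $c_i$ along $t^g\langle1\rangle$. Two families in $\cO_\infty$ are \emph{equivalent} if, together with $\fB$, they generate the same $\mathrm{C}^*$-algebra.

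\begin{lemma}\label{lem:expansion}
A presentation of $c_i$ along one expansion of $\xi$ is equivalent to a presentation along any other expansion of $\xi$.
\end{lemma}

\begin{proof}
Choose $J$ containing all indices which occur, and call $b$, $z_J$ and the $c_j$ with $j\in J$ \emph{cells}. We use two ways of refining an expansion.
\begin{itemize}
\item Write $p_\alpha$ as a sum of cells $p$, and replace $u_\alpha$ by the elements $u_\alpha p$.
\item If $p_\alpha=b$, replace the term $t^{m_\alpha}\langle b\rangle$ by $\sum_lt^{m_\alpha+\omega_l}\langle1\rangle$, and replace $u_\alpha$ by the elements $u_\alpha a_l$.
\end{itemize}
Each operation gives an equivalent presentation. Each can also be reversed, starting from any presentation $(v_p)$ or $(v_l)$ along the new terms, by forming $\sum_pv_p$ or $\sum_lv_la_l^*$. So it suffices to find a common refinement of the two expansions.

After the first operation, we may view both expansions as elements of the free $\Z[t]$-module on the cells. The kernel of the map from this module to $\Phi$ is generated by $\beta=b-L(b+z_J+\sum_{j\in J}c_j)$. So they differ by $f\beta$ for a polynomial $f$. Take $M>\deg f$, and repeatedly refine all terms $t^mb$ with $m<M$. This process terminates because $t$ divides $L$. It defines an additive map which annihilates $t^m\beta$ for $m<M$. It therefore gives the same result for both expansions.
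\end{proof}

The purpose of $L$ is to provide expansions. Suppose that
\begin{equation}\label{eq:form}
\xi=(t^g+f_0)\langle1\rangle+\sum_{j\in J}f_j\langle c_j\rangle,\qquad f_0,f_j\in t^{2g}\Z[t].
\end{equation}
Then
\begin{equation}\label{eq:positive}
\xi=(t^gL+f_0)\langle b\rangle+(t^g+t^gL+f_0)\langle z_J\rangle+\sum_{j\in J}(t^g+t^gL+f_0+f_j)\langle c_j\rangle.
\end{equation}
All coefficients are nonnegative once $N$ and $d$ are large, so this is an expansion.

For a $J\times J$ matrix $V\equiv I$ modulo $t^{2g}$ and $i\in J$, put
\[
\xi_i(V)=t^g\Big(\sum_{j\in J}V_{ij}\Big)\langle1\rangle-\sum_{j\in J}(V-I)_{ij}\langle c_j\rangle.
\]
This has the form~\eqref{eq:form}, and $\xi_i(I)=t^g\langle1\rangle$. A \emph{$V$-system on $J$} consists of a presentation of $c_i$ along an expansion of $\xi_i(V)$ for each $i\in J$.

\begin{lemma}\label{lem:whitehead}
Let $N$ and $d$ be sufficiently large in terms of $U$, and let $V$ be $U\oplus U^{-1}$ or $U^{-1}\oplus U$. On any ordered set $J$ of size $2n$, every $I$-system is equivalent to a $V$-system, and every $V$-system is equivalent to an $I$-system.
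\end{lemma}

\begin{proof}
Write $U=I+PQ$ with $P=t^{2g}I$, so that $Q\equiv0$ modulo $t^{2g}$. Whitehead's identity
\[
\begin{pmatrix}U&0\\0&U^{-1}\end{pmatrix}=
\begin{pmatrix}I&0\\-QU^{-1}&I\end{pmatrix}
\begin{pmatrix}I&P\\0&I\end{pmatrix}
\begin{pmatrix}I&0\\Q&I\end{pmatrix}
\begin{pmatrix}I&-U^{-1}P\\0&I\end{pmatrix},
\]
and the same identity for $U^{-1}$, show that $V$ is a product of matrices $I\pm t^a\mathbf e_{ij}$ with $i\neq j$ and $a\geq2g$. It is therefore enough to pass in both directions between $W$-systems and $W'$-systems, for finitely many pairs $W\equiv I$ modulo $t^{2g}$ and $W'=(I+t^a\mathbf e_{ij})W$ which depend only on $U$.

For such a pair, $\xi_l(W')=\xi_l(W)$ when $l\neq i$. Putting $\eta=\xi_i(W)-t^a\langle c_j\rangle$, we have
\[
\xi_i(W)=\eta+t^a\langle c_j\rangle,\qquad \xi_i(W')=\eta+t^a\xi_j(W).
\]
The element $\eta$ has the form~\eqref{eq:form}. So we may take $N$ and $d$ large enough that each of the finitely many elements $\eta$ has an expansion.

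Let $(v_\alpha)$ be the presentation of $c_j$ in the given system. By Lemma~\ref{lem:expansion}, we may assume that the presentation of $c_i$ follows the relevant decomposition above, using the expansion of $\xi_j(W)$ underlying $(v_\alpha)$. In a $W$-system, the term $t^a\langle c_j\rangle$ contributes a partial isometry $u$ of degree $a$ with $u^*u=c_j$. Replacing $u$ by the elements $uv_\alpha$ gives a $W'$-system, which is equivalent to the first because $u=\sum_\alpha(uv_\alpha)v_\alpha^*$.

Conversely, in a $W'$-system, replace the partial isometries $u_\alpha$ belonging to $t^a\xi_j(W)$ by $u=\sum_\alpha u_\alpha v_\alpha^*$. The summands have orthogonal initial projections and orthogonal final projections in $\D$. So $u$ is a normalizing partial isometry of degree $a$, with $u^*u=c_j$ and $uu^*=\sum_\alpha u_\alpha u_\alpha^*$. This gives a $W$-system, which is equivalent to the first because $u_\alpha=uv_\alpha$.
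\end{proof}

We now perform the swindle. Put $J_m=\{(m-1)n+1,\dots,mn\}$ for $m\geq1$.

\begin{proposition}\label{prop:swindle}
For $N$ and $d$ sufficiently large, $\cO_\infty$ is generated by $\fB$ together with
\begin{itemize}
\item a $U$-system on $J_1$, along the expansions~\eqref{eq:positive} with $J=J_1$, and
\item normalizing isometries $\tilde s_j$ of degree $g$ with $\tilde s_j\tilde s_j^*=c_j$, for $j>n$.
\end{itemize}
\end{proposition}

\begin{proof}
The isometries $s_j$ form an $I$-system on each set $J_{2m-1}\cup J_{2m}$, and with $\fB$ they generate $\cO_\infty$. By Lemma~\ref{lem:whitehead}, replace each of these systems by an equivalent $(U\oplus U^{-1})$-system. We now have a $U$-system on $J_m$ for odd $m$ and a $U^{-1}$-system on $J_m$ for even $m$. Regroup them as a $U$-system on $J_1$ and a $(U^{-1}\oplus U)$-system on each $J_{2m}\cup J_{2m+1}$, and replace each of the latter by an equivalent $I$-system. The algebra generated together with $\fB$ is unchanged in both rounds. Lemma~\ref{lem:expansion} puts the resulting presentations in the stated form.
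\end{proof}

\subsection{The graphs}

Take $d$ larger than the degrees of all entries of $U$, and put $z=z_{J_1}$ and $K=g+d$. We first define a graph $\Gamma$ whose vertices are the projections $b,c_1,\dots,c_n,z$, which sum to $1$. Each edge $e$ has a weight $\omega(e)$ and an associated normalizing partial isometry $y_e$ of degree $\omega(e)$.
\begin{itemize}
\item From $b$ to each vertex $p$, there is an edge of weight $\omega_l$ with $y_e=a_lp$ for every $l$.
\item From $c_i$, there is an edge to $p_\alpha$ of weight $m_\alpha$ with $y_e=u_\alpha$ for each member of the presentation of $c_i$ in Proposition~\ref{prop:swindle}.
\item From $z$ to each vertex $p$, there is an edge of weight $g$ with $y_e=\tilde s_jp$ for every $j>n$.
\end{itemize}
The $y_e$ and the vertex projections form a Cuntz--Krieger $\Gamma$-family. They generate all $a_l$, $\tilde s_j$ and $c_j$, so by Proposition~\ref{prop:swindle} they generate $\cO_\infty$. All weights lie between $g$ and $K$. By~\eqref{eq:positive}, each $c_i$ emits an edge of weight $K$ to every vertex.

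The graph $F_U$ has vertices $(p,l)$ for $p\in\Gamma^0$ and $0\leq l<K$. It has one edge $(p,l)\to(p,l-1)$ for each $l\geq1$, and one edge $(s(e),0)\to(r(e),\omega(e)-1)$ for each $e\in\Gamma^1$. It is strongly connected, its only singular vertex is the infinite emitter $(z,0)$, and every cycle has an exit and has length at least $g$.

\begin{proposition}\label{prop:iso}
There is a $^*$-isomorphism $\mathrm{C}^*(F_U)\to M_K\otimes\cO_\infty$ which maps $\D(F_U)$ onto $\mathbb C^K\otimes\D$ and carries the gauge action to
\[
\zeta\mapsto\operatorname{Ad}\operatorname{diag}(1,\zeta,\dots,\zeta^{K-1})\otimes\gamma_\zeta.
\]
\end{proposition}

\begin{proof}
Assign $\mathbf e_{ll}\otimes p$ to the vertex $(p,l)$, assign $\mathbf e_{l,l-1}\otimes p$ to the edge $(p,l)\to(p,l-1)$, and assign $\mathbf e_{0,\omega(e)-1}\otimes y_e$ to the edge coming from $e$. This is a Cuntz--Krieger $F_U$-family with nonzero vertex projections, and all its edges have degree one for the displayed action. It generates $M_K\otimes1$ and hence all of $M_K\otimes\cO_\infty$. By the Cuntz--Krieger uniqueness theorem~\cite{FLR}, it defines an equivariant isomorphism.

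The generators normalize $\mathbb C^K\otimes\D$, so the image of $\D(F_U)$ is contained in this abelian algebra. Since every cycle has an exit, $\D(F_U)$ is maximal abelian (see~\cite[Section 2.3]{CR}). The two algebras are therefore equal.
\end{proof}

\begin{proposition}\label{prop:torsion}
The graph $F_U$ is admissible, and $\tor(F_U)=[U]$.
\end{proposition}

\begin{proof}
In the free module $\Z[t]^{\Gamma^0}$, let $\mathbf 1$ be the sum of the vertices. Let $T$ be the matrix with rows
\[
T_p=p-\sum_{s(e)=p}t^{\omega(e)}r(e)\quad(p\neq z),\qquad T_z=\mathbf 1-\sum_{p\neq z}T_p.
\]
Then $T\equiv I$ modulo $t^g$. The endomorphism $p\mapsto T_p$ fixes $\mathbf 1$ and sends $b$ to $b-L\mathbf 1$. By~\eqref{eq:positive}, it sends $c_i$ to $\sum_jU_{ij}c_j$ plus a combination of $b$ and $\mathbf 1$. In the basis $c_1,\dots,c_n,b,\mathbf 1$ it is thus block triangular with diagonal blocks $U,1,1$, and still congruent to $I$ modulo $t^g$. Hence $T$ is invertible and $[T]=[U]$.

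Let $\widetilde T$ be the matrix indexed by $F_U^0$ with rows $\rho_v$ at the regular vertices, and with the row $T_z$, placed on the vertices $(p,0)$, at $(z,0)$. Its block on the vertices $(p,l)$ with $l\geq1$ is unitriangular. Eliminating this block substitutes $t^l(p,0)$ for $(p,l)$, so the Schur complement is $T$. Thus $\widetilde T$ is invertible. It follows that $M_{F_U}\cong\Z[t]$ and that $\widetilde T$ is a completion. By~\eqref{eq:schur}, $\tor(F_U)=[T]=[U]$.
\end{proof}

\begin{theorem}\label{thm:counter}
For every $k\geq2$ there are $k!$ strongly connected graphs, each with finitely many vertices and exactly one infinite emitter, which are pairwise eventually conjugate but of which no two are related by \mO{}, \mIp{} and \mIm{}.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:K1}, the $k!$ classes of $K_1(\Z[t],\fa)$ have representatives $U$ congruent to $I$ modulo $t^{4g}$. Choose one polynomial $L$ which is large enough for all of them, and form the graphs $F_U$. The algebra, diagonal and circle action in Proposition~\ref{prop:iso} depend only on $g$ and $L$. So the graphs are pairwise eventually conjugate by Theorem~\ref{thm:CR}.

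Their torsions are distinct by Proposition~\ref{prop:torsion}. A move \mIp{} is an inverse move \mIm{} followed by a move \mIm{}. Hence Proposition~\ref{prop:invariance} shows that no two of the graphs are related by the three moves.
\end{proof}

\end{document}
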